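\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{TA}{Theorem A}

\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\brr}{\bar{\mathrm{r}}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\core}{core}

\begin{document}

\title[Ivanov's theorem on intersections of free subgroups]
{A short proof of Ivanov's theorem on intersections of free subgroups in free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_1$ be a finitely generated factor-free noncyclic subgroup of a free product $G_1*G_2$. Ivanov proved that the Walter Neumann coefficients of $H_1$ are given by linear programs. In particular, for finite factors the coefficient $\sigma(H_1)$ is rational, attained, and computable in exponential time. We give a short proof of his theorem for arbitrary factors. The main step cuts the core graph of a second subgroup into pieces whose labels lie in finite sets known in advance.
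\end{abstract}
\maketitle

\section{Introduction}

Let $\FF=G_1*G_2$ be the free product of two nontrivial groups. A subgroup $H$ of $\FF$ is {\em factor-free} if it meets all conjugates of $G_1$ and $G_2$ trivially. Such a subgroup is free by the Kurosh theorem, and its {\em reduced rank} is $\brr(H):=\max(\operatorname{rank}H-1,0)$. For finitely generated factor-free subgroups $H_1,H_2$, put, after Walter Neumann \cite{N},
$$
\brr(H_1,H_2):=\sum_{H_1sH_2\in H_1\bs\FF/H_2}\brr(H_1\cap sH_2s^{-1}).
$$
In a free group the analogous sum is at most $\brr(H_1)\brr(H_2)$, by the theorem of Friedman \cite{Fr} and Mineyev \cite{Min}. In a free product with torsion it can be larger. Dicks and Ivanov \cite{DIv} showed that the best constant in the corresponding bound for $\brr(H_1\cap H_2)$ is governed, up to a factor of $2$, by the orders of the finite subgroups of $\FF$.

Ivanov \cite{Iv} studied the best constant for a fixed $H_1$. Let $\KK$ be the set of finitely generated factor-free noncyclic subgroups of $\FF$. Each $H\in\KK$ has a finite {\em irreducible core graph} $\Psi(H)$, described in Section~2, whose set of oriented edges is denoted $E\Psi(H)$. For $d\ge3$, let $\KK_d$ consist of those $H\in\KK$ for which all degrees in $\Psi(H)$ are at most $d$. The {\em Walter Neumann coefficients} of $H_1\in\KK$ are
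$$
\sigma_d(H_1):=\sup_{H_2\in\KK_d}\frac{\brr(H_1,H_2)}{\brr(H_1)\brr(H_2)},\qquad
\sigma(H_1):=\sup_{d\ge3}\sigma_d(H_1).
$$
Our purpose is to give a short proof of the main theorem of \cite{Iv}.

\begin{thm}[Ivanov]\label{th1}
Let $\FF=G_1*G_2$, $H_1\in\KK$ and $d\ge3$.
\begin{enumerate}
\item[(a)] The number $-\sigma_d(H_1)\brr(H_1)$ is the value of a linear program with integer coefficients
$$
\PP(H_1,d)=\max\{cx\mid A(d)x\le b(d)\}.
$$

\item[(b)] An optimal vertex of the dual program
$$
\PP^*(H_1,d)=\min\{b(d)^\top y\mid A(d)^\top y=c^\top,\ y\ge0\}
$$
gives rise to a subgroup $H_2^*\in\KK_d$ such that
\begin{gather*}
\brr(H_1,H_2^*)=\sigma_d(H_1)\brr(H_1)\brr(H_2^*),\\
|E\Psi(H_2^*)|<2^{2^{|E\Psi(H_1)|/4+\log_2\log_2(4d)}}.
\end{gather*}
Hence $\sigma_d(H_1)$ is rational.

\item[(c)] There is a semi-infinite linear program $\PP(H_1)=\sup\{cx\mid Ax\le b\}$, with finitely many variables and countably many constraints, whose dual $\inf\{b^\top y\mid A^\top y=c^\top,\ y\ge0\}$, taken over finitely supported $y$, has the value $-\sigma(H_1)\brr(H_1)$.

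\item[(d)] If $G_1,G_2$ have solvable word problem, then $\PP(H_1,d)$, $\sigma_d(H_1)$ and $\Psi(H_2^*)$ can be computed from $\Psi(H_1)$.

\item[(e)] If $G_1,G_2$ are finite and $d_0:=\max(|G_1|,|G_2|)$, then $\PP(H_1,d_0)$ and $\PP(H_1)$ are the same program, and $\sigma(H_1)$ is rational and computable from $\Psi(H_1)$.
\end{enumerate}
\end{thm}

The complexity bounds of \cite[Theorem 1.2]{Iv} follow from the same argument.

\begin{thm}[Ivanov]\label{th2}
Fix finite groups $G_1,G_2$, and let $H_1\le\FF$ be given by a finite list of generating words over $G_1\cup G_2$. There are deterministic algorithms that
\begin{enumerate}
\item[(a)] decide in polynomial time whether $H_1\in\KK$ and, if so, construct $\Psi(H_1)$ and its based version $\Psi_o(H_1)$;
\item[(b)] for $H_1\in\KK$, write down and solve $\PP(H_1,d_0)$, and so find $\sigma(H_1)$, in exponential time;
\item[(c)] for $H_1\in\KK$, construct in exponential time the graph $\Psi(H_2^*)$ of Theorem~\ref{th1}(b) with $d=d_0$, for which $\sigma(H_1)$ is attained.
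\end{enumerate}
In (b) and (c) the input may also be $\Psi(H_1)$.
\end{thm}

As in \cite{Iv}, the graph in (c) may be too large to list and is constructed in succinct form. Its vertices have exponentially long names, and the labeled edges at a given vertex are found in exponential time.

The framework of our proof is Ivanov's: variables are indexed by sets of edges, inequalities stand for pieces of graphs that can be glued together, and a vertex solution yields a connected graph of bounded size. He also used it for free groups \cite{Iv2}; see \cite{RV} for a discussion of that result. It goes back to Haken's normal surfaces \cite{Ha} and is akin to the rationality theorems of Calegari \cite{Ca} and Wilton \cite{W}.

The simplification comes from a different choice of pieces. In \cite{Iv}, a piece records a whole vertex of $\Psi(H_2)$. Its labels are then arbitrary elements of a possibly infinite group, and a separate algorithm is needed to find out which inequalities occur \cite[Lemmas 6.1--6.3]{Iv}. We keep edges at a vertex together only when the intersection with $H_1$ links them. The labels of a piece then lie in an explicit finite set, so the program is computable by its definition. The same cut discards unused edges, which replaces the reduction in \cite[Lemmas 5.1--5.2]{Iv}.

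We also treat reduced rank as a maximum over subgraphs, as Friedman does in \cite{Fr}. As a result, pieces need no admissibility condition and need not be recomputed after gluing. Finally, a direct count like that in \cite[(3.3)]{Iv} proves feasibility, so we do not need the additive inequality \cite[Corollary 3.5]{DIv} used there for this purpose.

Section~2 describes core graphs in terms of $\FF$-sets. Section~3 defines the inequalities and contains the cutting and gluing lemmas. Section~4 treats the linear programs, and Section~5 proves the theorems. A closing remark answers the question in \cite{Iv} about a duality gap.

\section{Preliminaries}

Let $X$ be a right $\FF$-set. We regard $X$ as the edge set of a bipartite graph: the vertices of {\em type} $\al\in\{1,2\}$ are the $G_\al$-orbits, and $e\in X$ joins $eG_1$ to $eG_2$. The components are the $\FF$-orbits. A subset $W\subseteq X$ is identified with the subgraph formed by its edges and their ends. For finite $W$, put
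$$
\delta(W):=\sum_{v}(\deg_Wv-2)=-2\chi(W),
$$
where $v$ runs over the vertices of $W$. Let $\core(X)$ be the union of the finite subgraphs in which all degrees are at least $2$. The core of a tree is empty, and any other connected graph consists of its core with trees hanging from it.

The graph $\FF$ itself is a tree \cite[I.4]{Se}. A subgroup $H$ is factor-free exactly when $G_1$ and $G_2$ act freely on $H\bs\FF$. In this case $H$ acts freely on the tree, so $\pi_1(H\bs\FF)\cong H$. For $H\in\KK$, the graph $\core(H\bs\FF)$ is therefore finite and $\delta(\core(H\bs\FF))=2\brr(H)$.

The graph $\Psi(H)$ of \cite{Iv} is $\core(H\bs\FF)$ with every edge subdivided once and with labels that record the action. Namely, choose a point $z_v$ in each orbit $v=eG_\al$, and label the half of $e$ leading to $v$ by the element $\ph_\al(e)\in G_\al$ with $e\ph_\al(e)=z_v$. Thus $|E\Psi(H)|=4|\core(H\bs\FF)|$ and, for edges $e,f$ of the core and $g,h\in G_\al$,
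\begin{equation}\label{lab}
eg=fh\iff eG_\al=fG_\al\ \text{ and }\ \ph_\al(e)^{-1}g=\ph_\al(f)^{-1}h .
\end{equation}
The based graph $\Psi_o(H)$ also includes the shortest path from the midpoint $o$ of the edge $H\cdot1$ to the core.

Suppose that $Z=Z_1\cup Z_2$ is a set and that $G_\al$ acts on $Z_\al$ for $\al=1,2$. Through each point on which only one factor acts, attach a free orbit of the other factor whose remaining points are new, and repeat this indefinitely. The result is an $\FF$-set, the {\em completion} of $Z$. As a graph, it consists of $Z$ and hanging trees.

The next lemma is the usual fiber product description of intersections \cite{St}, \cite{N}.

\begin{lem}\label{prod}
Let $H_1,H_2\in\KK$, let $X_i:=H_i\bs\FF$, and let $\FF$ act diagonally on $X:=X_1\times X_2$. Then $\core(X)\subseteq\core(X_1)\times\core(X_2)$. Every finite $W\subseteq X$ satisfies $\delta(W)\le2\brr(H_1,H_2)$, with equality for $W=\core(X)$.
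\end{lem}

\begin{proof}
The projections $X\to X_i$ are injective on every $G_\al$-orbit, so they take the core into the core. The components of $X$ correspond to the double cosets $H_1sH_2$. The component of $(H_1,H_2s^{-1})$ has fundamental group $H_1\cap sH_2s^{-1}$, the stabilizer of this point. If this group has rank $r$, then a nonempty finite subgraph of the component has $-\chi\le r-1$, and the core of the component has $-\chi=\max(r-1,0)$. Now sum over the components.
\end{proof}

\section{The System of Linear Inequalities}

Fix $H_1\in\KK$ and put
$$
X_1:=H_1\bs\FF,\quad P:=\core(X_1),\quad n:=|P|,\quad
D_\al:=\{g\in G_\al\mid Pg\cap P\ne\varnothing\}.
$$
The set $D_\al$ contains $1$ and is finite, since $G_\al$ acts freely. Let $D_\al^k$ be the set of products of $k$ elements of $D_\al$.

A {\em star} of type $\al$ is a subset $S\subseteq P\times G_\al$ whose projection to $G_\al$ has $k_S\ge2$ elements and lies in $D_\al^{k_S}$. The elements $g$ of this projection are the {\em legs} of $S$, and the {\em color} of a leg $g$ is the set $S(g):=\{p\mid(p,g)\in S\}$. Put
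\begin{equation}\label{NS}
N_S:=|S|-2\,\big|\{pg\mid(p,g)\in S\}\big| ,
\end{equation}
the products being taken in $X_1$. Let $x$ consist of $2^n$ variables: one variable $x_U$ for each nonempty $U\subseteq P$, and one more variable $t$. To a star $S$ of type $\al$ we assign the inequality
\begin{equation}\label{inq}
(-1)^\al\sum_{g\text{ a leg of }S}x_{S(g)}-(k_S-2)\,t\le-N_S .
\end{equation}
The program $\PP(H_1,d)$ maximizes $cx:=-t$ subject to \eqref{inq} for the finitely many stars with $k_S\le d$. The program $\PP(H_1)$ has the same objective and uses all stars, of which there are countably many.

For a finitely supported vector $m=(m_S)$ indexed by stars, put
$$
K(m):=\sum_Sm_S(k_S-2),\qquad N(m):=\sum_Sm_SN_S .
$$
Call $m$ {\em balanced} if all $x_U$ cancel when the left sides of \eqref{inq} are added with weights $m_S$. The dual programs then read:
\begin{equation}\label{dual}
\text{minimize }-N(y)\ \text{ over balanced }y\ge0\text{ with }K(y)=1 .
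\end{equation}
We view a nonnegative integer vector $m$ as a {\em family} containing $m_S$ copies of $S$. It is balanced when each color occurs equally often on legs of the two types.

To see the meaning of $N_S$, let $X_2$ be an $\FF$-set on which both factors act freely. For $z\in X_2$ and a star $S$ of type $\al$, consider the subgraph
$$
S[z]:=\{(p,zg^{-1})\mid(p,g)\in S\}\subseteq X_1\times X_2 .
$$
It has $|S|$ edges. Since $(p,zg^{-1})g=(pg,z)$, two of them have the same end of type $\al$ exactly when their products $pg$ agree. Hence
\begin{equation}\label{loc}
N_S=\sum_v(\deg_{S[z]}v-2),
\end{equation}
where $v$ runs over the vertices of $S[z]$ of type $\al$.

\begin{lem}\label{cut}
For every $H_2\in\KK_d$, there is a balanced family $m$ of stars with at most $d$ legs such that $K(m)\le2\brr(H_2)$ and $N(m)=2\brr(H_1,H_2)$.
\end{lem}

\begin{proof}
Let $X_2:=H_2\bs\FF$ and $W:=\core(X_1\times X_2)$, and let $Y$ be the projection of $W$ to $X_2$. By Lemma~\ref{prod}, $W\subseteq P\times Y$ and $Y\subseteq\core(X_2)$. Call $e,f\in Y$ {\em $\al$-linked} if they have lifts $(p,e),(q,f)\in W$ with a common end of type $\al$. In this case $(q,f)=(p,e)h$ for some $h\in G_\al$, so $f=eh$ with $h\in D_\al$. The equivalence relation generated by $\al$-linking partitions $Y$ into {\em $\al$-classes}.

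An $\al$-class $C$ consists of edges at one vertex of $\core(X_2)$, so $|C|\le d$. Also $|C|\ge2$, because all degrees in $W$ are at least $2$ and the projection is injective on $G_\al$-orbits. Pick $z\in C$. Every $e\in C$ is joined to $z$ by fewer than $|C|$ links, so $e=zg^{-1}$ with $g\in D_\al^{|C|}$. Therefore $W\cap(P\times C)=S[z]$ for a star $S$ of type $\al$ with $k_S=|C|$. Let $m$ be the family of these stars, one for each class of either type.

Each $e\in Y$ gives one leg of each type, and both have the color $\{p\mid(p,e)\in W\}$. So $m$ is balanced. All edges of $W$ at a vertex of type $\al$ lie over a single $\al$-class, so \eqref{loc} and Lemma~\ref{prod} give $N(m)=\delta(W)=2\brr(H_1,H_2)$. Finally, the classes at a vertex $v$ of $\core(X_2)$ are disjoint sets of edges at $v$, so they contribute at most $\deg v-2$ to $K(m)$. This also holds if there are none, as $\deg v\ge2$. Thus $K(m)\le\delta(\core(X_2))=2\brr(H_2)$.
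\end{proof}

\begin{lem}\label{glue}
Let $m$ be a balanced family of stars with at most $d$ legs. Suppose that $K(m)>0$ and that no proper nonempty subfamily is balanced. Then there is $H_2\in\KK_d$ such that
$$
2\brr(H_2)=K(m),\qquad 2\brr(H_1,H_2)\ge N(m),\qquad |E\Psi(H_2)|=2\sum_Sm_Sk_S .
$$
\end{lem}

\begin{proof}
List the family as $S_1,S_2,\dots$, with types $\al_1,\al_2,\dots$, and match the legs of type $1$ bijectively with those of type $2$, preserving colors. Take disjoint free orbits $z_iG_{\al_i}$, and identify $z_ig^{-1}$ with $z_jh^{-1}$ whenever the leg $g$ of $S_i$ is matched with the leg $h$ of $S_j$. Let $X_2$ be the completion of the resulting set, and let $Y\subseteq X_2$ consist of the identified points. Both factors act freely on $X_2$.

The graph $Y$ has the vertices $z_iG_{\al_i}$, of degrees $k_{S_i}\ge2$, and the rest of $X_2$ consists of hanging trees. So $Y=\core(X_2)$. The stars in a component of $Y$ form a balanced subfamily, hence $Y$ is connected. Thus $X_2\cong H_2\bs\FF$, where $H_2\in\KK_d$ and $2\brr(H_2)=\delta(Y)=K(m)$. The graph $\Psi(H_2)$ is $Y$ subdivided, with the legs as labels, which gives the number of its edges.

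Matched legs have equal colors, so the union of the $S_i[z_i]$ with $\al_i=1$ equals the union of those with $\al_i=2$. Call it $W$. The sets $S_i[z_i]$ with $\al_i=\al$ lie over distinct $G_\al$-orbits of $X_2$, so $\delta(W)=N(m)$ by \eqref{loc}. Lemma~\ref{prod} now gives $N(m)\le2\brr(H_1,H_2)$.
\end{proof}

\section{Applying Linear Programming}

We work over $\mathbb Q$ and use the following standard facts \cite[Chapters 7, 8, 13, 14]{S}.

\begin{TA}
Let $A,b,c$ be finite with integer entries, and suppose that the polyhedra $\{x\mid Ax\le b\}$ and $\Pi:=\{y\mid A^\top y=c^\top,\ y\ge0\}$ are nonempty. Then
$$
\max\{cx\mid Ax\le b\}=\min\{b^\top y\mid y\in\Pi\},
$$
and the minimum is attained at a vertex of $\Pi$ that can be found in polynomial time. The rows of $A$ that correspond to the nonzero entries of a vertex of $\Pi$ are linearly independent.
\end{TA}

\begin{lem}\label{feas}
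For $d\ge3$, the programs $\PP(H_1,d)$ and $\PP^*(H_1,d)$ have a common value $-\lambda_d$, where $1\le\lambda_d\le n$.
\end{lem}

\begin{proof}
Let $a\le n$ be the largest size of a color of a star $S$. Then $|S|\le k_Sa$, and there are at least $a$ distinct products in \eqref{NS}. So $N_S\le(k_S-2)n$, and the point $x_U=0$, $t=n$ satisfies \eqref{inq}.

If $C$ is a set of two or three edges of $P$ with a common end of type $\al$, and $q\in C$, then $\{(p,g)\in C\times G_\al\mid pg=q\}$ is a star $S$ with the colors $\{p\}$, $p\in C$, and with $N_S=k_S-2=|C|-2$. At each vertex of $P$ of degree $2$, take three copies of such a star. At each vertex of degree $k\ge3$, number the edges $p_i$, $i\in\mathbb Z/k$, and take a star for $\{p_i,p_{i+1},p_{i+2}\}$ for every $i$. In the resulting family $m$, each color $\{p\}$ occurs three times in each type, so $m$ is balanced. Since $H_1$ is noncyclic, $P$ has a vertex of degree at least $3$, whence $N(m)=K(m)>0$. So $m/K(m)$ is feasible in \eqref{dual} and has the value $-1$. Apply Theorem~A.
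\end{proof}

\begin{lem}\label{vert}
Let $y$ be a vertex of the feasible polyhedron of $\PP^*(H_1,d)$, and let $m$ be the positive multiple of $y$ whose entries are coprime integers. Then no proper nonempty subfamily of $m$ is balanced, and $2\sum_Sm_Sk_S\le(2d)^{2^n}$.
\end{lem}

\begin{proof}
Let $y$ have $\ell$ nonzero entries. The corresponding rows of $A(d)$ are independent, so $\ell\le2^n$. Deleting the column of $t$ from these rows leaves a matrix $B$ of rank at least $\ell-1$. The linear relations among the rows of $B$ are the balanced vectors supported in the support of $y$, and $y$ is one of them. Hence $B$ has rank $\ell-1$, and every integer relation is an integer multiple of $m$. This proves the first claim.

Choose $\ell-1$ independent columns of $B$. Their maximal minors, taken with alternating signs, form a nonzero integer relation. In each row of $B$ the absolute values add up to at most $d$, so these minors have absolute value at most $d^{\ell-1}$. Thus $m_S\le d^{\ell-1}$ for all $S$, and $2\sum_Sm_Sk_S\le2\ell d^\ell\le(2d)^\ell\le(2d)^{2^n}$.
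\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{th1}]
(a), (b) Let $H_2\in\KK_d$, and let $m$ be given by Lemma~\ref{cut}. Add the inequalities \eqref{inq} with weights $m_S$ at an optimal point of $\PP(H_1,d)$, where $t=\lambda_d>0$. We obtain
$$
2\brr(H_1,H_2)=N(m)\le\lambda_dK(m)\le2\lambda_d\brr(H_2).
$$
Conversely, let $y$ be an optimal vertex of $\PP^*(H_1,d)$, so that $K(y)=1$ and $N(y)=\lambda_d$. Let $m^*$ be its multiple from Lemma~\ref{vert}. Lemma~\ref{glue} turns $m^*$ into a subgroup $H_2^*\in\KK_d$ with
$$
2\brr(H_1,H_2^*)\ge N(m^*)=\lambda_dK(m^*)=2\lambda_d\brr(H_2^*).
$$
Hence $\lambda_d=\sigma_d(H_1)\brr(H_1)$, and $H_2^*$ attains the supremum. The same two lemmas give $|E\Psi(H_2^*)|\le(2d)^{2^n}<(4d)^{2^n}$. This is the stated bound, as $n=|E\Psi(H_1)|/4$.

(c) The finitely supported vectors that are feasible for the dual of $\PP(H_1)$ are those that are feasible for some $\PP^*(H_1,d)$. So the infimum is $\inf_d(-\lambda_d)=-\sigma(H_1)\brr(H_1)$.

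(d) By \eqref{lab}, $D_\al$ consists of the elements $\ph_\al(p)\ph_\al(q)^{-1}$, where $p,q\in P$ have a common end of type $\al$. Using the word problem, we list the sets $D_\al^k$ for $k\le d$ and the stars with at most $d$ legs, and we evaluate each $N_S$ by \eqref{lab}. This writes down $\PP(H_1,d)$. Theorem~A provides $\lambda_d$ and $y$, and the matching in Lemma~\ref{glue} provides $\Psi(H_2^*)$.

(e) A star has at most $d_0$ legs, so the two programs coincide. Every degree in a core graph is at most $d_0$, so $d_0\ge3$ and $\sigma(H_1)=\sigma_{d_0}(H_1)$. Now use (b) and (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
(a) This is the standard folding procedure, see \cite{St}, \cite{ME}. Delete the letters $1$ from the given words; we may assume that some word remains nonempty. Form a bouquet of cycles of labeled arrows that spell the words from a base point $o$. Along each arrow with a label in $G_\al$, attach a copy of the Cayley graph of $G_\al$ with respect to $G_\al\setminus\{1\}$. Then fold equally labeled arrows with a common start or a common end for as long as possible. This takes polynomial time, and the subgroup of $\FF$ read along closed paths at $o$ remains $H_1$.

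Every arrow now lies in an image of a Cayley graph. So the arrows with labels in $G_\al$ define an action of $G_\al$ on the set $Z_\al$ of their endpoints. Completing $Z=Z_1\cup Z_2$ only attaches Cayley graphs at single points, so the completion is $H_1\bs\FF$. Hence $H_1$ is factor-free exactly when the actions on $Z_1$ and $Z_2$ are free. In that case, pruning the finite subgraph $Z$ of $H_1\bs\FF$ gives the rank of $H_1$ and the graphs $\Psi_o(H_1)$, $\Psi(H_1)$.

(b) The program $\PP(H_1,d_0)$ has $2^n$ variables and at most $2\cdot2^{nd_0}$ inequalities, with coefficients of size $O(n)$. Apply Theorem~A.

(c) Compute $m^*$, whose entries have $O(2^n)$ bits by Lemma~\ref{vert}. Name the members of this family $(S,i)$, $1\le i\le m^*_S$, and name their legs $(S,g,i)$. For each color, order the legs of each type lexicographically, and match the legs in equal positions. The position of $(S,g,i)$ is $i$ plus the sum of $m^*_{S'}$ over the earlier pairs $(S',g')$ of the same type and color. The table of these sums takes exponential time to compute, and it gives the partner of any leg in exponential time. This is the required description of $\Psi(H_2^*)$.
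\end{proof}

We close by showing that $\PP(H_1)$ has no duality gap. Put $\lambda:=\lim_d\lambda_d=\sigma(H_1)\brr(H_1)$. The stars $U\times\{1,h\}$, where $1\ne h\in D_\al$ and $\al=1,2$, force $|x_U|\le n$. So optimal points of the programs $\PP(H_1,d)$ accumulate at a real point that satisfies all of \eqref{inq} and has $t=\lambda$. The inequalities with $k_S=2$ define a rational polytope in the variables $x_U$. Move to a rational point of this polytope, changing each $x_U$ by at most $\varepsilon$, and take any rational $t\ge\lambda+3\varepsilon$. The other inequalities persist, because $k\le3(k-2)$ for $k\ge3$. Together with weak duality, this shows that $\PP(H_1)$ has the value $-\lambda$.

The same holds for the semi-infinite program of \cite{Iv}, which answers a question at the end of that paper. Its dual also has the value $-\lambda$, and its constraints are the inequalities \eqref{inq} for all finite nonempty $S\subseteq P\times G_\al$ in which every product $pg$ occurs at least twice. As in Lemma~\ref{cut}, such a set splits into right translates of stars that share no legs and no products. For $t\ge0$, its inequality therefore follows from ours.

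\end{document}
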